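\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{dsfont}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\GSBV}{\mathrm{GSBV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\BV}{\mathrm{BV}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Sobolev approximation in $GSBV^p$ without increase of energy]{Anisotropic Sobolev approximation in $GSBV^p$ without increase of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a function in $\GSBV^p(A\times S)$, $p>1$, agrees outside an exceptional set with a function which is Sobolev on almost every slice $\{x\}\times S$ and has no larger transversal $p$-energy. The volume and the transversal perimeter of the exceptional set are bounded linearly by the transversal part of the jump set. This holds for all Lipschitz cross sections $S$ in the plane, and for $C^1$ or convex cross sections in every dimension. It fails for $p=1$, where an energy factor $1+\delta$ costs a factor of exact order $\log(1/\delta)$ in the exceptional set. It also fails for some Lipschitz cross sections in higher dimensions, where the cost is a power of $1/\delta$. Finally, we determine the optimal cost on a single smooth slice.
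\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approximate gradient of a function with jumps does not control its oscillation. De Giorgi, Carriero and Leaci \cite{DCL} showed that it does so outside a small set, provided that the jump set is small. A stronger statement is that the function agrees with a Sobolev function of comparable energy outside a set of small perimeter. This was proved, even for the symmetric gradient, by Conti, Focardi and Iurlano \cite{CFI} in the plane, and by Cagnetti, Chambolle and Scardia \cite{CCS} in all dimensions for $p>1$, building on \cite{CCI}. An interior version in \cite{CCS} increases the energy only by a factor $1+\delta$, with a perimeter constant depending on $\delta$.

Ginster and Gladbach \cite{GG} proved an anisotropic result of this type. Let $k\ge1$ and $m\ge2$. Let $A\subseteq\R^k$ be open and bounded, let $S\subseteq\R^m$ be a bounded connected open set with Lipschitz boundary, and let $\Omega=A\times S$. We write points as $(x,y)$, and $\nabla'$ and $\nu'$ for the $y$-components of the gradient and of the normal to the jump set. Put
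\[
H(u):=\int_{J_u}|\nu'|\,d\Hm^{k+m-1},\qquad \Per'(\omega):=\int_A\Per(\omega_x)\,dx,
\]
where $\omega_x\subseteq S$ is the slice of $\omega\subseteq\Omega$ and its perimeter is taken in $\R^m$. Up to a constant, $\Per'(\omega)$ bounds both the volume of $\omega$ and the total variation of $\1_\omega$ in the $y$-directions.

The main theorem of \cite{GG} (Theorems 1 and 4 in the arXiv version) treats an interval $A$ and $m=2$. If $T>0$ and $e^TH(u)$ is small, it gives a function $w$ which is Sobolev in $y$, equals $u$ outside a set of volume and transversal perimeter at most $Ce^TH(u)$, and satisfies
\[
\int_\Omega|\nabla'w|^p\le\Big(1+\frac CT\Big)\int_\Omega|\nabla'u|^p .
\]
An energy factor $1+\delta$ thus costs a factor $e^{C/\delta}$ in the exceptional set. We show that for $p>1$ there is no cost, and that one may even take $\delta=0$. In particular, the anisotropic Poincar\'e inequality of \cite{GG} holds with the best constant for Sobolev functions.

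\begin{prop}\label{prop:poincare}
Let $p\in(1,\infty)$. Assume that $m=2$, or that $S$ is $C^1$ or convex. Let $C_P$ be the best constant in $\min_{a\in\R}\int_S|v-a|^p\le C_P\int_S|\nabla v|^p$, $v\in W^{1,p}(S)$. Then for every $u\in\GSBV^p(\Omega)$ there are a measurable set $\omega\subseteq\Omega$ with $\Per'(\omega)\le C(p,S)H(u)$ and a measurable $a:A\to\R$ such that
\[
\int_{\Omega\setminus\omega}|u(x,y)-a(x)|^p\le C_P\int_\Omega|\nabla'u|^p .
\]
\end{prop}

This follows by applying the Poincar\'e inequality to the slices of the function $w$ in part (i) of our main result.

\begin{theorem}\label{thm:main}
Consider one of the following cases:
\begin{itemize}
\item[(i)] $1<p<\infty$, $\delta=0$ and $\Lambda=1$, where $m=2$ or $S$ is $C^1$ or $S$ is convex;
\item[(ii)] $p=1$, $0<\delta\le\frac12$ and $\Lambda=\log(1/\delta)$;
\item[(iii)] $1<p<\infty$, $0<\delta\le\frac12$ and $\Lambda=\delta^{-N}$ for a suitable $N=N(p,S)$.
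\end{itemize}
Then for every $u\in\GSBV^p(\Omega)$ there are a measurable set $\omega\subseteq\Omega$ and a measurable $w:\Omega\to\R$ such that $w=u$ in $\Omega\setminus\omega$, $w(x,\cdot)\in W^{1,p}(S)$ for a.e.\ $x$, and
\begin{equation}\label{eq:main}
\Per'(\omega)\le C(p,S)\Lambda H(u),\qquad\int_\Omega|\nabla'w|^p\le(1+\delta)\int_\Omega|\nabla'u|^p .
\end{equation}
If $A$ is an interval or $u\in L^p(\Omega)$, then $w\in L^p(\Omega)$.
\end{theorem}

No smallness of $H(u)$ is assumed, and a disconnected $S$ can be treated one component at a time. Cases (i) and (ii) therefore cover the whole setting of \cite{GG}. Functions without jumps show that the energy constant $1$ in (i) is optimal. The restrictions in (i) cannot be dropped.

\begin{prop}\label{prop:optimal}
For every $S$, the factor $\log(1/\delta)$ in case (ii) cannot be replaced by $o(\log(1/\delta))$. For every $m\ge3$ there are a Lipschitz domain $S$ and $N_0>0$ such that, for $p=2$, the estimates \eqref{eq:main} can hold for all $u$ only if $\Lambda\ge c\delta^{-N_0}$ as $\delta\to0$.
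\end{prop}

We do not determine the best exponent $N$ in case (iii). Theorem \ref{thm:main} is derived from an inequality on one slice, in which energy and perimeter are exchanged at an arbitrary rate $\mu$.

\begin{theorem}\label{thm:slice}
In each case of Theorem \ref{thm:main}, for all $u\in\GSBV^p(S)$ and all $\mu>0$ there are $\omega\subseteq S$ and $w\in W^{1,p}(S)$ with $w=u$ in $S\setminus\omega$ and
\begin{equation}\label{eq:slice}
\int_S|\nabla w|^p+\mu\Per(\omega)\le(1+\delta)\int_S|\nabla u|^p+C(p,S)\Lambda\mu\,\Hm^{m-1}(J_u).
\end{equation}
\end{theorem}

The two terms on the left can be separated after integration in $x$, because energy saved in one slice may be spent in another. On a single slice this is not possible. For smooth $S$ we find the exact price.

\begin{theorem}\label{thm:sharp}
Let $S$ have $C^\infty$ boundary, let $1<p<\infty$, and put $\theta:=\frac{2(m-1)}{m(m+2)}$. Let $u\in\GSBV^p(S)$, $h:=\Hm^{m-1}(J_u)>0$ and $\delta\in[0,1]$. Then there are $\omega\subseteq S$ and $w\in W^{1,p}(S)$ with $w=u$ in $S\setminus\omega$ and
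\[
\int_S|\nabla w|^p\le(1+\delta)\int_S|\nabla u|^p,\qquad\Per(\omega)\le C(p,S)\min\big\{\delta^{-\theta}h,\ h^{\frac m{m+2}}\big\}.
\]
For every such $S$ and $p$, both exponents $\theta$ and $\frac m{m+2}$ are optimal.
\end{theorem}

For smooth planar domains this replaces the factor $e^{C/\delta}$ in the two-dimensional theorem of \cite{GG} by $\delta^{-1/4}$.

The exceptional set in \cite{GG} is obtained by growing balls around the jump set. We instead add a ball, anywhere in $S$, whenever the energy it saves pays for its perimeter. This procedure is in the spirit of Ekeland's principle \cite{Ek}. It ends with an almost minimizer, to which a decay argument as in \cite{DCL} applies. The argument needs the energy of $p$-harmonic functions in balls of radius $r$ to decay faster than $r^{m-1}$. The same threshold separates weak from strong singularities in the work of Chambolle, Giacomini and Ponsiglione on crack initiation \cite{CGP}.

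After fixing notation, we prove Theorem \ref{thm:slice} in Section \ref{sec:slice}. Section \ref{sec:aniso} contains the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:optimal}, and Section \ref{sec:sharp} the proof of Theorem \ref{thm:sharp}.

\subsection{Notation}

Constants $c,C>0$ depend only on $p$ and $S$, unless a subscript shows a further dependence. The space $\GSBV^p$ consists of the real-valued measurable functions whose truncations lie in $\SBV$, whose approximate gradient lies in $L^p$, and whose jump set has finite measure; see \cite{AFP}. Identities between functions hold almost everywhere.

Balls $B(y,r)$ are open and centered in $\overline S$, and $S_r(y):=S\cap B(y,r)$. Since $S$ is a Lipschitz domain, $|S_r(y)|\ge cr^m$ for $r\le\diam S$, and there is $\lambda_0\ge1$ such that
\begin{equation}\label{eq:poinc}
\inf_{a\in\R}\int_{S_r(y)}|v-a|\le Cr|Dv|(S_{\lambda_0r}(y))\quad\text{for }v\in\BV(S),\ r>0.
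\end{equation}
Also $\Per(S_r(y))\le Cr^{m-1}$, so that
\begin{equation}\label{eq:union}
\Per\Big(\bigcup_iS_{r_i}(y_i)\Big)\le C\sum_ir_i^{m-1}.
\end{equation}
We write $\Per(\cdot\,;S)$ for the relative perimeter, $E(v,U):=\int_{S\cap U}|\nabla v|^p$ and $E(v):=E(v,S)$. For $p>1$ let $\sigma(\xi):=|\xi|^{p-2}\xi$, $V(\xi):=|\xi|^{(p-2)/2}\xi$ and $\Delta_pv:=\Div\sigma(\nabla v)$. We use the standard equivalences
\begin{equation}\label{eq:V}
|\xi|^p-|\zeta|^p-p\sigma(\zeta)\cdot(\xi-\zeta)\simeq|V(\xi)-V(\zeta)|^2\simeq(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{equation}

\section{Result on one slice: Proof of Theorem \ref{thm:slice}}\label{sec:slice}

In this section $u\in\GSBV^p(S)$ is fixed and $h:=\Hm^{m-1}(J_u)$.

\subsection{A first approximation}

We start with a scalar variant of the approximation in \cite{CCS}. We need it with a localized energy bound and also for $p=1$, so we prove it by a Whitney-type construction.

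\begin{lemma}\label{lem:rough}
Let $1\le p<\infty$. There are an open set $U_0\subseteq S$, balls $B(y_i,r_i)$ covering $U_0$, a function $w_0\in W^{1,p}(S)$ and a constant $C_0=C_0(p,S)\ge1$ such that $w_0=u$ in $S\setminus U_0$ and
\[
\sum_ir_i^{m-1}\le Ch,\qquad\Hm^{m-1}(J_u\setminus U_0)=0,\qquad E(w_0,U_0)\le C_0E(u,U_0).
\]
\end{lemma}

\begin{proof}
For a small $\eta=\eta(S)>0$ let
\[
U_0:=\{y\in S:\ \Hm^{m-1}(J_u\cap B(y,r))>\eta r^{m-1}\text{ for some }r>0\}.
\]
This set is open, and it contains almost all of $J_u$ by the density theorem for rectifiable sets. The $5r$-covering lemma gives the required balls. Let $K:=S\setminus U_0$. If $|K|=0$ we take $w_0=0$, so assume $|K|>0$.

Let $c_0:=1/(100\lambda_0)$ and $\rho(y):=c_0\max\{\dist(y,K),s\}$ for a small $s>0$. Choose a maximal family of points $z_j\in S$ such that the balls $B(z_j,\rho_j/3)$, $\rho_j:=\rho(z_j)$, are disjoint. As $\rho$ is $c_0$-Lipschitz, the balls $B_j:=B(z_j,\rho_j)$ cover $S$ and the balls $B_j^*:=8\lambda_0B_j$ have bounded overlap. If $2B_i$ meets $2B_j$, then $\rho_i\le2\rho_j$ and $B_i\subseteq8B_j$. Let $(\psi_j)$ be a partition of unity on $S$ subordinate to $(2B_j)$ with $|\nabla\psi_j|\le C/\rho_j$. Let $a_j$ be a median of $u$ on $S\cap B_j$, and set $w^s:=\sum_ja_j\psi_j$.

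Each $B_j^*$ lies in a ball of radius $C\rho_j$ centered in $K$. If $2B_i$ meets $2B_j$, then \eqref{eq:poinc} applied to the truncation of $u$ between $a_i$ and $a_j$ therefore gives
\[
c|a_i-a_j|\rho_j^{m-1}\le\int_{S\cap B_j^*}|\nabla u|+C\eta|a_i-a_j|\rho_j^{m-1}.
\]
For small $\eta$ the last term is absorbed, and we obtain
\begin{equation}\label{eq:whitney}
|\nabla w^s|\le C\fint_{S\cap B_j^*}|\nabla u|\quad\text{in }S\cap B_j .
\end{equation}
By Jensen's inequality, $\int_S\Phi(c|\nabla w^s|)\le C\int_S\Phi(|\nabla u|)$ for every convex increasing $\Phi\ge0$. So the gradients are bounded in $L^p$ and equi-integrable. Moreover, $w^s(y)\to u(y)$ as $s\to0$ at every $y\in K$ where $u$ is approximately continuous. Hence a subsequence converges weakly in $W^{1,p}(S)$ to some $w_0$, and $w_0=u$ in $K$.

If $s<t/2$ and $B_j$ meets $\{y\in S:\dist(y,K)>t\}$, then $S\cap B_j^*\subseteq U_0$. Thus \eqref{eq:whitney} and lower semicontinuity give $E(w_0,\{\dist(\cdot,K)>t\})\le CE(u,U_0)$. Now let $t\to0$.
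\end{proof}

If $h=0$ the lemma shows that $u\in W^{1,p}(S)$, so we assume $h>0$ from now on. We set $Y:=\bigcup_iB(y_i,r_i)$. The next lemma is a form of the maximal inequality for Hausdorff content, compare \cite{OV}.

\begin{lemma}\label{lem:cover}
Let $0<\eps\le3^{-m}$. The open set
\[
U_\eps:=\{y\in S:\ |Y\cap B(y,t)|>\eps|B(y,t)|\text{ for some }t>0\}\supseteq U_0
\]
is covered by balls $B(z_j,t_j)$ such that $\sum_jt_j^{m-1}\le Ch/\eps$ and $|Y\cap B(z_j,t)|\le\eps|B(z_j,t)|$ for all $t\ge t_j$.
\end{lemma}

\begin{proof}
For $y\in U_\eps$ let $t=t(y)$ be the largest radius with $|Y\cap B(y,t)|\ge\eps|B(y,t)|$. These radii are bounded since $|Y|<\infty$. If $B(y_i,r_i)$ meets $B(y,t)$, then $r_i\le t$. Otherwise $Y\cap B(y,3t)$ would contain a ball of radius $t$, contradicting maximality. Hence
\[
\eps t^m\le t\sum_{i:\,y_i\in B(y,2t)}r_i^{m-1}.
\]
Apply the $5r$-covering lemma to the balls $B(y,2t(y))$, and put $t_j:=10\,t(z_j)$ for the selected centers $z_j$.
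\end{proof}

\subsection{Estimates for local minimizers}

Let $p>1$. We lower the weight of $U_0$ in the energy by setting
\[
F(v):=E(v,S\setminus U_0)+C_0^{-1}E(v,U_0).
\]
Then
\begin{equation}\label{eq:F}
F(w_0)\le E(u),\qquad F\le E\le C_0F,\qquad E(v)\le F(v)+E(v,U_0).
\end{equation}
We call $z\in W^{1,p}(S)$ \emph{$F$-minimal in $U$} if $F(z)\le F(v)$ for all $v\in W^{1,p}(S)$ with $v=z$ in $S\setminus U$. No condition is imposed on $\partial S$. For such $z$ and $v$, the Euler--Lagrange equation and \eqref{eq:V} give
\begin{equation}\label{eq:compare}
\int_S|V(\nabla v)-V(\nabla z)|^2\le C\big(F(v)-F(z)\big).
\end{equation}
The same definition and estimate apply to $E$.

Caccioppoli's inequality, the Sobolev--Poincar\'e inequality and Gehring's lemma on the doubling space $\overline S$ (see \cite{BB}) give the usual higher integrability up to the boundary. That is, there is $q=q(p,S)>p$ such that
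\[
\Big(r^{-m}\int_{S_{r/2}(y)}|\nabla z|^q\Big)^{p/q}\le Cr^{-m}E(z,B(y,r))
\]
whenever $z$ is $F$-minimal in $B(y,r)$. With $\beta:=1-p/q$, H\"older's inequality yields
\begin{equation}\label{eq:gehring}
E(z,U_0\cap B(y,r/2))\le C\Big(\frac{|U_0\cap B(y,r)|}{r^m}\Big)^\beta E(z,B(y,r)).
\end{equation}

\begin{lemma}\label{lem:decay}
Assume that $m=2$, or that $S$ is $C^1$ or convex. There is $\gamma\in(m-1,m]$ such that every $z$ which is $E$-minimal in $B(y,R)$ satisfies
\begin{equation}\label{eq:decay}
E(z,B(y,r))\le C(r/R)^\gamma E(z,B(y,R))\quad\text{for }0<r\le R.
\end{equation}
\end{lemma}

\begin{proof}
If $R>\diam S$, then $z$ is constant. If $B(y,R)\subseteq S$, the interior gradient bound for $p$-harmonic functions gives \eqref{eq:decay} with $\gamma=m$. Passing to a nearest boundary point, we may therefore assume that $y\in\partial S$ and that $R$ and $r/R$ are small.

For convex $S$, Banerjee and Lewis \cite{BL} proved that $|\nabla z|^p\le CR^{-m}E(z,B(y,R))$ in $S_{R/4}(y)$. This gives $\gamma=m$.

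Let $S$ be $C^1$ and $\eps>0$. For small $R$ we flatten the boundary by a diffeomorphism whose differential is $\eps$-close to a rotation. On the half ball of radius $R/2$, compare the transformed function with the minimizer of the $p$-energy having the same values on the curved boundary. Their energies differ by at most $C\eps E(z,B(y,R))$, and the even reflection of the minimizer is $p$-harmonic. By \eqref{eq:compare},
\[
E(z,B(y,\tau R))\le C(\tau^m+\eps)E(z,B(y,R))\quad\text{for }0<\tau<1.
\]
Iteration gives any $\gamma<m$.

Now let $m=2$ and $p'=p/(p-1)$. The field $\1_S\sigma(\nabla z)$ is divergence free in the whole disc $B(y,R)$. So it equals $\nabla^\perp\zeta$ for some $\zeta\in W^{1,p'}(B(y,R))$. This function is $p'$-harmonic in $S_R(y)$, and $|\nabla\zeta|^{p'}=\1_S|\nabla z|^p$. Since $\partial S$ is locally a Lipschitz graph, we can subtract a constant so that $\zeta=0$ in $B(y,cR)\setminus S$. Then $\zeta^+$ and $\zeta^-$ are continuous subsolutions in $B(y,cR)$. The local maximum estimate (see \cite{HKM}) and the Poincar\'e inequality give
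\[
\sup_{B(y,cR/2)}|\zeta|^{p'}\le CR^{p'-2}E(z,B(y,R)).
\]

We use the following result of Aronsson \cite{Ar}, see also \cite[Section 3]{LS}. For $1<p'<\infty$, every open sector of opening less than $2\pi$ carries a positive $p'$-harmonic function which is homogeneous of some degree $\kappa>1-1/p'$. The set $S_{cR}(y)$ lies in a sector with vertex $y$ and opening $\vartheta(S)<2\pi$. We compare $\pm\zeta$ with a multiple of the homogeneous solution in a slightly larger sector, and find
\[
\sup_{B(y,2r)}|\zeta|\le C(r/R)^\kappa\sup_{B(y,cR/2)}|\zeta|.
\]
By Caccioppoli's inequality,
\[
E(z,B(y,r))\le Cr^{2-p'}\sup_{B(y,2r)}|\zeta|^{p'}\le C(r/R)^{2+p'(\kappa-1)}E(z,B(y,R)).
\]
Since $2+p'(\kappa-1)>1$, the proof is complete.
\end{proof}

\subsection{The greedy ball construction and the case $p>1$}

For measurable $U\supseteq U_0$ let
\[
e_F(U):=\min\{F(v):\ v\in W^{1,p}(S),\ v=u\text{ in }S\setminus U\}.
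\]
The function $w_0$ is admissible, and the minimum exists by the direct method. We define $e_E$ in the same way.

\begin{lemma}\label{lem:greedy}
Let $U^1\supseteq U_0$, $\mu>0$ and $R\in(0,\infty]$. There are balls $B^n$ with radii $\rho_n\le R$, possibly empty, such that the sets $U^{n+1}:=U^n\cup B^n$ satisfy
\begin{equation}\label{eq:pay}
e_F(U^{n+1})+\mu\rho_n^{m-1}\le e_F(U^n).
\end{equation}
The gradients of the minimizers $w_n$ for $e_F(U^n)$ converge in $L^p$ to the gradient of some $w\in W^{1,p}(S)$ with $w=u$ outside $\bigcup_nU^n$. Moreover,
\begin{equation}\label{eq:almost}
F(w)\le F(w+\varphi)+\mu\rho^{m-1}
\end{equation}
whenever $\varphi\in W^{1,p}(S)$ vanishes outside a ball of radius $\rho\le R$. The same holds with $E$ in place of $F$.
\end{lemma}

\begin{proof}
Given $U^n$, let
\[
s_n:=\sup_{y\in\overline S,\ 0\le\rho\le R}\big[e_F(U^n)-e_F(U^n\cup B(y,\rho))-\mu\rho^{m-1}\big]\ge0,
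\]
and choose $B^n$ for which the bracket is at least $s_n/2$. Then \eqref{eq:pay} holds and $\sum_ns_n<\infty$. For $l>n$ the function $w_n$ is admissible for $e_F(U^l)$. By \eqref{eq:compare}, $V(\nabla w_n)$ is a Cauchy sequence in $L^2$, so $\nabla w_n$ converges in $L^p$. If $S\setminus\bigcup_nU^n$ has positive measure, then $w_n$ converges in $W^{1,p}$ to the desired $w$. Otherwise the condition $w=u$ is void, and we subtract the means of $w_n$ first. Finally,
\[
F(w_n+\varphi)\ge e_F(U^n\cup B(y,\rho))\ge F(w_n)-\mu\rho^{m-1}-s_n
\]
if $\varphi$ vanishes outside $B(y,\rho)$. Letting $n\to\infty$ gives \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice} in case (i)]
Apply Lemma \ref{lem:greedy} with $U^1=Y$ and $R=\infty$. By \eqref{eq:F} and \eqref{eq:pay},
\begin{equation}\label{eq:budget}
E(w)+\mu\sum_n\rho_n^{m-1}\le E(u)+E(w,U_0).
\end{equation}
We claim that $E(w,U_0)\le C\mu h$.

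Let $B=B(y,\rho)$ satisfy $|U_0\cap B|\le\eps|B|$. Let $\tilde z$ be $F$-minimal in $B$ and equal to $w$ outside $B$. Let $z$ be $E$-minimal in $\frac12B$ and equal to $\tilde z$ outside $\frac12B$. Then $E(z,\frac12B)\le E(\tilde z,B)\le C_0E(w,B)$. Since $F(\tilde z)\le F(z)$, estimate \eqref{eq:gehring} gives
\[
E(\tilde z)-E(z)\le E(\tilde z,U_0\cap\tfrac12B)\le C\eps^\beta E(w,B).
\]
Also $F(w)-F(\tilde z)\le\mu\rho^{m-1}$ by \eqref{eq:almost}. We use \eqref{eq:compare} for both comparisons and Lemma \ref{lem:decay} for $z$. For $0<\tau\le\frac12$ this yields
\[
E(w,\tau B)\le C(\tau^\gamma+\eps^\beta)E(w,B)+C\mu\rho^{m-1}.
\]
Because $\gamma>m-1$, we can fix $\tau$ and then $\eps\le3^{-m}$ with $C(\tau^\gamma+\eps^\beta)\le\frac12\tau^{m-1}$.

Take the balls $B(z_j,t_j)$ of Lemma \ref{lem:cover} for this $\eps$, and let $\phi_j(\rho):=\rho^{1-m}E(w,B(z_j,\rho))$. We have shown that
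\[
\phi_j(\tau\rho)\le\tfrac12\phi_j(\rho)+C\mu\quad\text{for all }\rho\ge t_j.
\]
As $\phi_j(\rho)\to0$ for $\rho\to\infty$, it follows that $\phi_j(t_j)\le C\mu$. Hence $E(w,U_0)\le C\mu\sum_jt_j^{m-1}\le C\mu h$, as claimed.

Let $\omega:=S\cap\bigcup_nU^n$. By \eqref{eq:union} and \eqref{eq:budget}, $E(w)+c\mu\Per(\omega)\le E(u)+C\mu h$. Replacing $\mu$ by $\mu/c$ gives \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice} in case (iii)]
Let $w$ be a minimizer for $e_F(U_\eps)$, and let $\omega$ be the part of $S$ covered by the balls of Lemma \ref{lem:cover}. Then $\Per(\omega)\le Ch/\eps$. If $U_\eps=S$, then $E(w)=0$. Otherwise we cover $U_\eps$ by balls $B_j$ as in Lemma \ref{lem:rough}, now with the radius function $c_0\dist(\cdot,S\setminus U_\eps)$. The balls $2B_j$ have bounded overlap, and $w$ is $F$-minimal in each of them. Each lies in a ball of comparable radius centered in $S\setminus U_\eps$, so $|U_0\cap2B_j|\le C\eps|B_j|$. Summing \eqref{eq:gehring} and using \eqref{eq:F}, we get
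\[
E(w)\le F(w)+C\eps^\beta E(w)\le(1+C\eps^\beta)E(u).
\]
Now take $N=1/\beta$ and $\eps=c\delta^N$.
\end{proof}

\subsection{The case $p=1$}

\begin{proof}[Proof of Theorem \ref{thm:slice} in case (ii)]
We may assume that $0$ is a median of $u$. By the trace and relative isoperimetric inequalities, $\Per(G)\le C_S\Per(G;S)$ for $G\subseteq S$ with $|G|\le|S|/2$. Put
\[
\ell:=2C_S\mu,\qquad n:=\lceil\log_2(1/\delta)\rceil,\qquad E_j:=E(u,\{u>j\ell\}).
\]
Either $E_{j+1}\ge E_j/2$ for some $0\le j<n$, or $E_n\le2^{-n}E(u)$. So there is $0\le j\le n$ with $E_j/2\le E_{j+1}+\frac\delta2E(u)$. Apply the coarea formula to the truncation of $u$ between $j\ell$ and $(j+1)\ell$. It gives a level $b$ in this interval with $\Per(\{u>b\};S)\le E_j/\ell+h$. Hence
\[
\mu\Per(\{u>b\})\le E(u,\{u>b\})+\tfrac\delta2E(u)+C\mu h.
\]
In the same way we find $a\in(-(n+1)\ell,0)$ with the corresponding bound for $\{u<a\}$. The truncation $v$ of $u$ between $a$ and $b$ satisfies $|Dv|(S)\le E(u,\{a\le u\le b\})+(b-a)h$. Thus
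\begin{equation}\label{eq:p1}
|Dv|(S)+\mu\Per(\{u\ne v\})\le(1+\delta)E(u)+Cn\mu h.
\end{equation}

It remains to smooth $v$ inside $U_0$, which carries the singular part of $Dv$. Let $(\psi_j)\subseteq C_c^\infty(U_0)$ be a locally finite partition of unity in $U_0$. Choose mollifiers $\eta_j$ so that $\eta_j*(\psi_jv)$ is supported in $U_0$ and
\[
\sum_j\big(\|\eta_j*(\psi_jv)-\psi_jv\|_{L^1}+\|\eta_j*(v\nabla\psi_j)-v\nabla\psi_j\|_{L^1}\big)\le\mu h.
\]
The series $w:=v+\sum_j(\eta_j*(\psi_jv)-\psi_jv)$ converges in $\BV(S)$, and
\[
Dw=\1_{S\setminus U_0}Dv+\sum_j\eta_j*(\psi_jDv)+\sum_j\big(\eta_j*(v\nabla\psi_j)-v\nabla\psi_j\big).
\]
All three terms are absolutely continuous. So $w\in W^{1,1}(S)$ and $E(w)\le|Dv|(S)+\mu h$. With $\omega:=\{u\ne v\}\cup(S\cap Y)$, the claim follows from \eqref{eq:p1} and \eqref{eq:union}.
\end{proof}

\section{Anisotropic result: Proof of Theorem \ref{thm:main}}\label{sec:aniso}

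\subsection{Selection and convexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Slicing.} Let $u_x:=u(x,\cdot)$ and $h(x):=\Hm^{m-1}((J_u)_x)$. The coarea factor of $(x,y)\mapsto x$ on $J_u$ is $|\nu'|$, so $\int_Ah\,dx=H(u)$ by \cite[Theorem 2.93]{AFP}. Let $v$ be a truncation of $u$. Test $D_yv$ with products $\varphi(x)\psi(y)$, for $\psi$ in a countable dense family, and apply the same coarea formula to the jump part. For a.e.\ $x$ this shows that $Dv_x$ is the sum of $\nabla'v(x,\cdot)\,dy$ and a measure with bounded density with respect to $\Hm^{m-1}$ on $(J_u)_x$. Consequently, for a.e.\ $x$,
\[
u_x\in\GSBV^p(S),\qquad\nabla u_x=\nabla'u(x,\cdot),\qquad\Hm^{m-1}(J_{u_x})\le h(x).
\]

\emph{Step 2: Measurable selection.} Fix $\mu>0$, and let $C_1$ be the constant in \eqref{eq:slice}. After removing a null set from $A$, we may assume that $u$, $h$ and $x\mapsto E(u_x)$ are Borel. Consider the triples $(x,\1_G,v)\in A\times L^1(S;\{0,1\})\times W^{1,p}(S)$ with
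\[
\int_{S\setminus G}\min\{|v-u_x|,1\}=0,\qquad E(v)+\mu\Per(G)\le(1+\delta)E(u_x)+C_1\Lambda\mu h(x).
\]
They form a Borel set, since the perimeter is lower semicontinuous. Its $x$-sections are nonempty by Theorem \ref{thm:slice}. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. Measurable maps $A\to L^1(S)$ have jointly measurable representatives. We thus obtain a pair $(\omega,w)$ which is \emph{admissible}: both are measurable, $w=u$ outside $\omega$, and $w(x,\cdot)\in W^{1,p}(S)$ for a.e.\ $x$. With $\mathcal E:=\int_\Omega|\nabla'u|^p$ and $H:=H(u)$, it satisfies
\begin{equation}\label{eq:integrated}
\int_\Omega|\nabla'w|^p+\mu\Per'(\omega)\le(1+\delta)\mathcal E+C_1\Lambda\mu H.
\end{equation}
If $\mathcal E=0$ or $H=0$, the same selection applied to Lemma \ref{lem:rough} already gives \eqref{eq:main}. So let $\mathcal E,H>0$.

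\emph{Step 3: Convexity.} Let $\mathcal K$ be the set of $(P,e)\in\R^2$ for which some admissible pair has $\Per'(\omega)\le P$ and $\int_\Omega|\nabla'w|^p\le e$. This set is convex. Indeed, take two such pairs and $\lambda\in(0,1)$. Their slice perimeters and slice energies are four integrable functions on $A$. By Lyapunov's convexity theorem \cite[Theorem 5.5]{Ru}, some $A_1\subseteq A$ carries the fraction $\lambda$ of each of the four integrals. We use the first pair over $A_1$ and the second over $A\setminus A_1$.

Suppose that $(2C_1\Lambda H,(1+\delta)\mathcal E)\notin\mathcal K$. Then there is $(a,b)\ne0$ with
\[
aP+be\ge2aC_1\Lambda H+b(1+\delta)\mathcal E\quad\text{for all }(P,e)\in\mathcal K.
\]
We have $a,b\ge0$, because $\mathcal K$ is stable under increasing either coordinate. If $a,b>0$, this contradicts \eqref{eq:integrated} with $\mu=a/b$. If $b=0$, it contradicts \eqref{eq:integrated} for large $\mu$. If $a=0$, it fails for the pair $(\Omega,0)$. This proves \eqref{eq:main}.

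\emph{Step 4: Integrability.} On slices with $|\omega_x|>|S|/2$ we replace $(\omega_x,w(x,\cdot))$ by $(S,0)$. This does not increase the energy, and it increases $\Per'(\omega)$ at most by a constant factor. Let $q(x)$ be the least number with $|\{|u_x|\le q(x)\}|\ge\frac34|S|$. Then $|w(x,\cdot)|\le q(x)$ on at least a quarter of $S$, so
\[
\|w(x,\cdot)\|_{L^p(S)}\le Cq(x)+C\|\nabla'w(x,\cdot)\|_{L^p(S)}.
\]
If $u\in L^p(\Omega)$, then $q\in L^p(A)$. If $A$ is an interval, then for a.e.\ $y$ the function $u(\cdot,y)$ has finitely many jumps and an integrable derivative. It is therefore bounded, and so $q$ is bounded. In both cases $w\in L^p(\Omega)$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
In both examples we choose $v\in W^{1,p}(S)$ and let $u(x,y):=u_r(y)$, where $u_r:=v\1_{S\setminus B(0,r)}$. Then $H(u)\le C|A|r^{m-1}$.

(a) Let $p=1$. After translating and scaling, $B(0,4)\subseteq S$. Let $v(y):=\log(2y_1/|y|^2)$ in $B(e_1,1)$ and $v:=0$ elsewhere. For $t>0$ and $\rho=e^{-t}$ we have $\{v>t\}=B(\rho e_1,\rho)$. All these balls have the origin on their boundary. By the coarea formula, $v\in W^{1,1}(S)$ and
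\[
E(v,B(0,r))\ge cr^{m-1}\log(1/r).
\]
Extend the outer normal of $B(\rho e_1,\rho)$ to a field $X\in C_c^1(B(\rho e_1,2\rho);\R^m)$ with $|X|\le1$ and $|\Div X|\le C/\rho$. If $z\in W^{1,1}(S)$ equals $v$ outside a set $G$, then
\[
\Per(\{z>t\};S)\ge\int_{\{z>t\}}\Div X\ge\Per(\{v>t\})-\frac C\rho\min\{|G|,\rho^m\}.
\]
Integration in $t$ gives $E(z)\ge E(v)-C|G|^{(m-1)/m}$. For an admissible pair we take $G=\omega_x\cup B(0,r)$. The isoperimetric inequality then yields
\[
E(w(x,\cdot))\ge E(u_r)+cr^{m-1}\log(1/r)-Cr^{m-1}-C\Per(\omega_x).
\]
Integrate over $A$ and choose $r^{m-1}=\delta$. For small $\delta$, \eqref{eq:main} forces $\Lambda\ge c\log(1/\delta)$.

(b) Let $m\ge3$ and $p=2$. Let $D\subseteq\R^{m-1}$ be a star-shaped domain, symmetric in $\xi_1$, with a smooth radial function $\varrho:\mathbb S^{m-2}\to[\eps,1]$. We require $\varrho=\eps$ where $|\xi_1|\le\frac12$, and $\varrho=1$ where $|\xi_1|\ge\frac34$. The cone over $D\times\{1\}$ is a Lipschitz epigraph. Let $S$ be its intersection with the unit ball and $\Sigma$ its intersection with the unit sphere. The test function $\operatorname{sign}(\xi_1)\log^+(|\xi|/\eps)$, transported from $D$ to $\Sigma$, shows that the first positive Neumann eigenvalue of $\Sigma$ tends to $0$ with $\eps$. Fix $\eps$ so that this eigenvalue equals $\alpha(\alpha+m-2)$ with $0<\alpha<\frac12$, and let $g$ be an eigenfunction.

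Put $v(y):=\chi(|y|)|y|^\alpha g(y/|y|)$, where $\chi$ is smooth, equal to $1$ near $0$ and equal to $0$ near $1$. Then $v$ has zero Neumann data and $\Delta v$ is bounded. If $\varphi$ vanishes outside $G$ and $|G|\le|S|/2$, the Poincar\'e inequality gives
\[
E(v+\varphi)=E(v)-2\int_S\varphi\Delta v+E(\varphi)\ge E(v)-C|G|.
\]
For $|G|>|S|/2$ this lower bound is trivial. Since $E(v,B(0,r))=c_1r^{m-2+2\alpha}$ for small $r$, every admissible pair satisfies
\[
E(w(x,\cdot))\ge E(u_r)+c_1r^{m-2+2\alpha}-Cr^m-C|\omega_x|.
\]
Integrate over $A$ and choose $r$ with $c_1r^{m-2+2\alpha}=2\delta E(v)$. Then \eqref{eq:main} forces $\Lambda\ge cr^{2\alpha-1}$. This is the claim, with $N_0=(1-2\alpha)/(m-2+2\alpha)$.
\end{proof}

\section{The sharp rate on a smooth slice: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Now $p>1$, and $S$ is smooth with outer normal $n$. We use the $C^{1,\alpha}$ estimate up to the boundary for the conormal problem \cite{Li}, in its local and rescaled form. There are $\alpha,R_0>0$ such that, if $R\le R_0$ and $z$ is $E$-minimal in $B(y,R)$, then on $\overline S\cap B(y,R/2)$
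\begin{equation}\label{eq:C1a}
\sup|\nabla z|+R^\alpha[\nabla z]_{C^\alpha}\le C\big(R^{-m}E(z,B(y,R))\big)^{1/p},
\end{equation}
and $\partial_nz=0$ on $\partial S\cap B(y,R/2)$. In particular, \eqref{eq:decay} holds with $\gamma=m$.

For $v\in W^{1,p}(S)$ we consider the largest energy in a ball and the largest energy that can be saved in a ball:
\begin{align*}
M_R(v)&:=\sup_yE(v,B(y,R)),\\
\Gamma_R(v)&:=\sup\{E(v)-E(z):\ z\in W^{1,p}(S),\ z=v\text{ outside some }B(y,R)\}.
\end{align*}
By \eqref{eq:compare} and \eqref{eq:decay},
\begin{equation}\label{eq:M}
M_r(v)\le C(r/R)^mM_R(v)+C\Gamma_R(v)\quad\text{for }r\le R.
\end{equation}

\subsection{A lower bound for the energy saved in one ball}

The exponent $\theta$ comes from the following interpolation inequality.

\begin{prop}\label{prop:key}
For all $v\in W^{1,p}(S)$ and $R>0$ we have $M_R(v)^{m+2}\le CE(v)^2\,\Gamma_R(v)^m$.
\end{prop}

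We first prove a differential version. It uses the equation only where the gradient is large. The integration over level sets of the gradient follows an idea used by Cianchi and Maz'ya \cite{CM}.

\begin{lemma}\label{lem:bochner}
There is $\tau_0\in(0,\frac18)$ with the following property. Let $W\in C^1(\overline S)$ satisfy $\max|\nabla W|=1$ and $\partial_nW=0$. Assume that on $\{y\in\overline S:|\nabla W|>\tau_0\}$ the function $W$ is smooth and $|\Delta_pW|\le f$ for a number $f$. Then $f^m|\{|\nabla W|>\frac12\}|\ge c$.
\end{lemma}

\begin{proof}
The constants $c,C$ in this proof do not depend on $\tau_0$. Let $s:=|\nabla W|$, and let $\chi$ be nondecreasing, piecewise affine and zero on $[0,2\tau_0]$. Put $\sigma:=\sigma(\nabla W)$, $g:=\chi(s)/s$ and $X:=g\nabla W$. The field $Z:=(\Div\sigma)X-(X\cdot\nabla)\sigma$ is Lipschitz, and
\[
\Div Z=\Div\sigma\,\Div X-\tr(D\sigma DX).
\]
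Both $\sigma$ and $X$ are tangent to $\partial S$, so $|Z\cdot n|=|\sigma\cdot(X\cdot\nabla)n|\le C\chi(s)$ there. At a given point, write $D^2W=\left(\begin{smallmatrix}a&b^T\\b&Q\end{smallmatrix}\right)$ in an orthonormal basis whose first vector is $\nabla W/s$. Then $|\nabla s|^2=a^2+|b|^2$, $\Div X=\chi'a+g\tr Q$, and
\[
\tr(D\sigma DX)=s^{p-2}\big[(p-1)\chi'a^2+(\chi'+(p-1)g)|b|^2+g|Q|^2\big].
\]
The divergence theorem and Young's inequality give
\begin{equation}\label{eq:bochner}
\int_Ss^{p-2}\chi'(s)|\nabla s|^2\le Cf^2\int_Ss^{2-p}(\chi'(s)+g)+C\int_{\partial S}\chi(s).
\end{equation}

First take $\chi(s)=(s-\ell)_+=:\psi$ with $\frac12\le\ell<1$, and let $q(\ell):=|\{s>\ell\}|$. We use the trace inequality $\int_{\partial S}\psi\le C\int_S(|\nabla\psi|+\psi)$ and absorb the gradient term. This gives $\int_S|\nabla\psi|^2\le C(1+f)^2q(\ell)$. By the H\"older and Sobolev inequalities,
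\[
I(\ell):=\int_S(s-\ell)_+\le C(1+f)q(\ell)^{1+1/m}.
\]
Since $I'=-q$ and $I>0$ on $[\frac12,1)$, we get $-(I^{1/(m+1)})'\ge c(1+f)^{-m/(m+1)}$. Integration yields
\begin{equation}\label{eq:level}
q(\tfrac12)\ge I(\tfrac12)\ge c(1+f)^{-m}.
\end{equation}

It remains to show that $f\ge c$, and we may assume $f\le1$. Let $t:=2\tau_0$ and $\chi(s):=\min\{(s-t)_+/t,1\}$. By \eqref{eq:bochner},
\[
t^{p-3}\int_{\{t<s<2t\}}|\nabla s|^2\le C+C_tf^2.
\]
Subtract a constant so that $|W|\le C$, and integrate the divergence of $W\chi(s)\sigma$. Together with \eqref{eq:level} this gives
\[
c\le\int_S\chi(s)s^p\le Cf+Ct^{p-2}\int_{\{t<s<2t\}}|\nabla s|\le Ct^{(p-1)/2}+C_tf.
\]
As $p>1$, we can fix $\tau_0$ so small that $Ct^{(p-1)/2}\le c/2$. Then $f$ is bounded below.
\end{proof}

The function $W$ is obtained by gluing local minimizers.

\begin{lemma}\label{lem:glue}
There are $c_2,C_2>0$, and for each $\tau\in(0,c_2)$ a number $\eps_0\in(0,1)$, with the following property. Let $R\le R_0$, $M_R(v)=R^m$ and $\Gamma_R(v)=\eps^2R^m$ with $0\le\eps\le\eps_0$. Then there is $W\in C^1(\overline S)$ with $\partial_nW=0$ and $c_2\le\max|\nabla W|\le C_2$, which is smooth on $O:=\{y\in\overline S:|\nabla W|>\tau\}$ and satisfies
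\[
|\Delta_pW|\le C_\tau\eps/R\quad\text{in }O,\qquad|O|\le C_\tau E(v).
\]
\end{lemma}

\begin{proof}
Let $\rho:=\kappa R$, where $\kappa$ is small depending on $\tau$. Take a maximal $\rho$-separated set of points $\bar y_i\in\overline S$, and put $B_i:=B(\bar y_i,3\rho)$ and $B_i^*:=B(\bar y_i,4\lambda_0\rho)$. There is a smooth partition of unity $(\psi_i)$ on $\overline S$ with compact supports in $B_i$, with $|D^l\psi_i|\le C_l\rho^{-l}$ and with $\partial_n\psi_i=0$. To obtain it, start from a partition subordinate to the balls $B(\bar y_i,2\rho)$. Compose it with the map that, in normal coordinates, changes the distance $d$ to $\partial S$ into $\rho\phi(d/\rho)$. Here $\phi$ is smooth, $0\le\phi(t)\le t$, $\phi=0$ near $0$, and $\phi(t)=t$ for $t\ge1$.

Let $z_i$ be $E$-minimal in $B(\bar y_i,R)$ and equal to $v$ outside this ball. Add a constant to $z_i$ so that $z_i-v$ has mean zero on $S_{4\rho}(\bar y_i)$. Set $W:=\sum_i\psi_iz_i$. By \eqref{eq:C1a}, for small $\kappa$ we have $|\nabla z_i|\le C$ and $\operatorname{osc}\nabla z_i\le\tau/100$ on $\overline S\cap B_i^*$. Also $W\in C^1(\overline S)$ and $\partial_nW=0$. By \eqref{eq:compare},
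\begin{equation}\label{eq:close}
\fint_{S\cap B_i^*}|V(\nabla v)-V(\nabla z_i)|^2\le C_\tau\eps^2.
\end{equation}
Using \eqref{eq:V}, the bound on $\nabla z_i$ and \eqref{eq:poinc}, we deduce that
\begin{equation}\label{eq:L1}
\frac1\rho\fint_{S_{4\rho}(\bar y_i)}|v-z_i|\le
\begin{cases}C_\tau\eps^{\min\{1,2/p\}}&\text{always,}\\
C_\tau\eps&\text{if }|\nabla z_i|\ge\tau/2\text{ on }S\cap B_i^*.\end{cases}
\end{equation}

Fix $y\in\overline S$. In what follows, $i$ and $j$ range over the indices with $y\in B_i\cap B_j$. Near $y$ we have
\begin{equation}\label{eq:W}
W=z_i+\sum_j\psi_j(z_j-z_i).
\end{equation}
Interpolate between \eqref{eq:C1a} and the first bound in \eqref{eq:L1} on $S_\rho(y)$. This shows that $\rho^{-1}|z_j-z_i|+|\nabla z_j-\nabla z_i|$ at $y$ tends to $0$ with $\eps$, uniformly in $y$, $v$ and $R$. For small $\eps_0$ we therefore have
\begin{equation}\label{eq:gradW}
|\nabla W-\nabla z_i|\le\tau/100\quad\text{on }\overline S\cap B_i.
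\end{equation}
This gives $|\nabla W|\le C_2$. Since $M_R(v)=R^m$, some $B_i$ has $E(v,B_i)\ge c\rho^m$, with $c$ independent of $\tau$. By \eqref{eq:close} and \eqref{eq:gradW} we get $\max|\nabla W|\ge c_2$ for small $\eps_0$.

Now let $y\in O$. On $S_\rho(y)$ all the $\nabla z_i$ lie within $\tau/50$ of $\nabla W(y)$. On this convex set of gradients, $\sigma$ is smooth and uniformly elliptic, with bounds depending on $\tau$. By Schauder theory, $z_i$ is smooth up to $\partial S$ on $S_{\rho/2}(y)$, with $\rho^{l-1}|D^lz_i|\le C_{\tau,l}$ for $l\ge1$. The difference $z_j-z_i$ solves there a homogeneous linear conormal problem. Its coefficient matrix $\int_0^1D\sigma(t\nabla z_j+(1-t)\nabla z_i)\,dt$ is smooth and uniformly elliptic. The local estimates for this problem and the second bound in \eqref{eq:L1} give
\[
\rho^{l-1}|D^l(z_j-z_i)(y)|\le\frac{C_\tau}\rho\fint_{S_\rho(y)}|z_j-z_i|\le C_\tau\eps\quad\text{for }l=0,1,2.
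\]
By \eqref{eq:W}, $W$ is smooth near $y$, and $|\Delta_pW(y)|=|\Delta_pW(y)-\Delta_pz_i(y)|\le C_\tau\eps/R$.

Finally, if $B_i$ meets $O$, then $|\nabla z_i|\ge\tau/2$ on $S\cap B_i$. For small $\eps_0$, \eqref{eq:close} gives $E(v,B_i)\ge c_\tau\rho^m$. Summing over these balls yields $|O|\le C_\tau E(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $R\le R_0$ and let $v$ be nonconstant. By homogeneity we may assume $M_R(v)=R^m$. Write $\Gamma_R(v)=\eps^2R^m$ and fix $\tau:=c_2\tau_0$. If $\eps>\eps_0$, the claim follows from $M_R(v)\le E(v)$. Otherwise apply Lemma \ref{lem:bochner} to $W/\max|\nabla W|$, with $W$ from Lemma \ref{lem:glue}. We get $(\eps/R)^mE(v)\ge c$, and the square of this inequality is the claim.

Since $M_{R_0}(v)\ge cE(v)$, we obtain in particular $\Gamma_{R_0}(v)\ge cE(v)$. This settles the case $R>R_0$, because $\Gamma_R$ increases with $R$.
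\end{proof}

\subsection{Iteration and optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We keep $U_0$, $w_0$, $C_0$ and $Y=\bigcup_iB(y_i,r_i)$ from Section \ref{sec:slice}. Define $r$ by $r^{m-1}=\sum_ir_i^{m-1}\le Ch$. If $E(u)=0$, then $w_0$ has zero energy, and one of the pairs $(S\cap Y,w_0)$ and $(S,0)$ has the required bounds. So we normalize $E(u)=1$.

\emph{Step 1: One round.} Let $U\supseteq Y$ satisfy $e_E(U)\le1+D$ with $0<D\le C_0$. Let $\lambda\ge1$ and $R:=\lambda r$. We claim that adding balls with $\sum_n\rho_n^{m-1}\le2R^{m-1}$ to $U$ produces a set $U'$ with
\begin{equation}\label{eq:round}
e_E(U')\le1+C\lambda^{-m}D^{\frac m{m+2}}+C\lambda^{-\frac{m-1}2}D.
\end{equation}
Apply Lemma \ref{lem:greedy} to $E$, with $U^1=U$, this $R$ and $\mu:=DR^{1-m}$. By \eqref{eq:pay}, $\sum_{l<n}\rho_l^{m-1}\le R^{m-1}$ as long as $e_E(U^n)>1$. If $e_E(U^n)\le1$ for some $n$, we let $U'$ be the first such set. Otherwise we take $U':=\bigcup_nU^n$. The limit $w$ then satisfies $e_E(U')\le E(w)\le C$ and $\Gamma_\rho(w)\le\mu\rho^{m-1}$ for $\rho\le R$.

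The Euler--Lagrange equations of the $w_n$ give $\int_S\sigma(\nabla w)\cdot\nabla(w_0-w)=0$ in the limit. By convexity on $S\setminus U_0$, followed by the H\"older and Young inequalities,
\begin{align*}
E(u,S\setminus U_0)&\ge E(w,S\setminus U_0)-p\int_{U_0}\sigma(\nabla w)\cdot\nabla(w_0-w)\\
&\ge E(w)-pE(w,U_0)^{1-1/p}E(w_0,U_0)^{1/p}\\
&\ge E(w)-E(u,U_0)-CE(w,U_0).
\end{align*}
Hence $E(w)\le1+CE(w,U_0)$.

Write $M_\rho:=M_\rho(w)$. By \eqref{eq:M}, for a small fixed $\tau$ we have $M_{\tau\rho}\le\frac12\tau^{m-1}M_\rho+C\mu\rho^{m-1}$ when $\rho\le R$. Iteration gives $\rho^{1-m}M_\rho\le C(r^{1-m}M_r+\mu)$ for $\rho\le r$. Thus
\[
E(w,U_0)\le\sum_iM_{r_i}\le CM_r+C\lambda^{1-m}D.
\]
Next we apply \eqref{eq:M} twice, with the intermediate radius $\sqrt\lambda\,r$, to get
\[
M_r\le C\lambda^{-m}M_R+C\lambda^{-(m-1)/2}D.
\]
Since $\Gamma_R(w)\le D$, Proposition \ref{prop:key} gives $M_R\le CD^{m/(m+2)}$. This proves \eqref{eq:round}.

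\emph{Step 2: The bound $\delta^{-\theta}h$.} Let $D_j:=C_02^{-j}$ and $\lambda_j:=\lambda_*2^{2j/(m(m+2))}$. If $\lambda_*=\lambda_*(p,S)$ is large, the right-hand side of \eqref{eq:round} with $(D,\lambda)=(D_j,\lambda_j)$ is at most $1+D_{j+1}$ for all $j\ge0$. We start from $e_E(Y)\le C_0$ and stop at the first $j$ with $D_j\le\delta$. By \eqref{eq:union}, the resulting exceptional set has perimeter at most
\[
Cr^{m-1}\Big(1+\sum_{l<j}\lambda_l^{m-1}\Big)\le Ch2^{j\theta}\le C\delta^{-\theta}h.
\]

\emph{Step 3: The bound $h^{m/(m+2)}$.} We may assume that $h$ is small, since otherwise $(\omega,w)=(S,0)$ works. Step 2 with $\delta_1:=h^{m/(m-1)}$ gives $E(w)\le1+\delta_1$ and $\Per(\omega)\le Ch^{m/(m+2)}$. For $R\le\diam S$ we have $M_R(w)\ge cR^mE(w)$, so Proposition \ref{prop:key} gives $\Gamma_R(w)\ge cR^{m+2}E(w)$. Choose $R$ with $cR^{m+2}=2\delta_1$. Changing $w$ in one more ball of radius $R$ lowers its energy to at most $(1-\delta_1)(1+\delta_1)\le1$. The added perimeter is at most $CR^{m-1}\le Ch^{m/(m+2)}$.

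\emph{Step 4: Optimality.} Let $v$ be a nonconstant radial function whose radial derivative is $\psi^l$. Here $\psi\ge0$ is a smooth bump supported in an annulus compactly contained in $S$, and $l$ is an integer with $l(p-1)\ge2$. Then $v$ is smooth and $f:=\Delta_pv$ is bounded. We claim that
\begin{equation}\label{eq:stable}
E(v+\varphi)\ge E(v)-C|G|^{1+2/m}\quad\text{if }\varphi\in W^{1,p}(S)\text{ vanishes outside }G.
\end{equation}
We may assume $0<|G|\le|S|/2$. Put $\varrho:=|G|^{1/m}$ and $d:=|\nabla v|$. By \eqref{eq:V},
\[
E(v+\varphi)-E(v)\ge c\int_G(d+|\nabla\varphi|)^{p-2}|\nabla\varphi|^2-p\int_G|f\varphi|.
\]
The Sobolev--Poincar\'e inequality gives $\|\varphi\|_{L^1}\le C\varrho\|\nabla\varphi\|_{L^1}$. For $p\le2$ this proves \eqref{eq:stable}, since $c(C+t)^{p-2}t^2-C\varrho t\ge-C\varrho^2$ for $t\ge0$. For $p>2$ we have $|f|\le Cd^{p-2}$, and $d$ is Lipschitz. We apply the same $L^1$ inequality to $(d+L\varrho)^{p-2}\varphi$. For a large constant $L$ the term containing the derivative of the weight is absorbed, and
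\[
\int_G|f\varphi|\le C\varrho\int_G(d^{p-2}+\varrho^{p-2})|\nabla\varphi|.
\]
Young's inequality now gives \eqref{eq:stable}.

Choose $y_0$ with $\nabla v(y_0)\ne0$, and for small $t>0$ let $u:=v\1_{S\setminus B(y_0,t)}$. Then $h\le Ct^{m-1}$ and $E(u)\le E(v)-c_3t^m$. Suppose that $w=u$ outside $\omega$ and $E(w)\le(1+\delta)E(u)$, where $0\le\delta\le c_3t^m/(2E(v))$. By \eqref{eq:stable} with $G=\omega\cup B(y_0,t)$ we get $|\omega|\ge ct^{m^2/(m+2)}$. The isoperimetric inequality gives
\[
\Per(\omega)\ge ct^{\frac{m(m-1)}{m+2}}.
\]
For the largest such $\delta$, the right-hand side is at least $c\max\{\delta^{-\theta}h,h^{m/(m+2)}\}$. Letting $t\to0$ shows that neither exponent can be improved.
\end{proof}

\end{document}
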